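\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}
\title{The even square grid has more perfect matchings \\
than any of its proper subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be the $2n \times 2n$ grid graph.
We show that deleting any $s$ vertices of $G$ reduces the number
of perfect matchings by a factor of at least $2^{s/4}$,
and that every proper subgraph of $G$ has strictly fewer
perfect matchings than $G$.
This solves a problem in Propp's 1999 list.
The same holds for every union of aligned $2 \times 2$ blocks,
with or without holes.
\end{abstract}

\section{Introduction}

A \textit{region} is a finite induced subgraph of the square lattice $\ZZ^2$.
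A \textit{block} is a set of four vertices of the form
$\{2i-1,2i\} \times \{2j-1,2j\}$, with $i,j \in \ZZ$.
A region is \textit{even} if its vertex set is a union of blocks.
The basic example is the $2m \times 2n$ grid
$\{1,\ldots,2m\} \times \{1,\ldots,2n\}$;
in general, an even region may be disconnected and may have holes.

An edge of an even region is \textit{inner} if its ends lie in the same block,
and \textit{outer} otherwise.
Write $M(H)$ for the number of perfect matchings of a graph $H$;
the graph with no vertices has $M = 1$.
For a region, $M$ counts the domino tilings of the union of the unit squares
centered at its vertices.
Given a set $S$ of vertices of an even region $G$, we consider two subgraphs.
The graph $G - S$ is obtained by deleting the vertices in $S$.
The graph $G_S$ is obtained by keeping all vertices
and deleting the outer edges which meet $S$.
Thus $M(G_S)$ counts the perfect matchings of $G$
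in which every vertex of $S$ is matched within its own block.

\begin{theo}
\label{theo:main}
Let $G$ be an even region and let $S$ be any set of its vertices. Then
\[ M(G - S) \;\le\; 2^{-|S|/4}\, M(G_S) \;\le\; 2^{-|S|/4}\, M(G). \]
\end{theo}

For instance, let $G$ be the $4 \times 4$ grid, for which $M(G) = 36$.
If $S = \{(1,1),(2,1)\}$, the first inequality reads $18 \le 30/\sqrt{2}$.
If $S$ is a block, it reads $12 \le 24/2$.
In any even region, the first inequality is an equality
whenever $S$ is a union of blocks.

Deleting vertices can increase the number of perfect matchings of a region.
Propp \cite[Section 5]{P} gives the example of the Aztec diamond of order $5$,
where the removal of two boundary vertices raises the count
from $32768$ to $59493$.
He reports evidence from small cases that even squares behave differently,
and asks for a proof or disproof of the statement that every proper subgraph
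of the $2n \times 2n$ grid has strictly fewer perfect matchings than the grid.
We know of no earlier solution of this problem.

\begin{coro}
\label{coro:propp}
Let $G$ be an even region, such as the $2n \times 2n$ grid,
and let $H \ne G$ be a subgraph of $G$, not necessarily induced.
Then $M(H) < M(G)$.
If $H$ omits a vertex of $G$ then $M(H) \le M(G)/\sqrt{2}$.
\end{coro}

Since Theorem \ref{theo:main} is uniform in $S$,
it also controls matchings which are not perfect.

\begin{coro}
\label{coro:monomers}
Let $G$ be an even region with $2N$ vertices.
The number of matchings of $G$ which leave exactly $2k$ vertices uncovered
is at most $2^{-k/2} \binom{N}{k}^2 M(G)$.
\end{coro}

The ratios $M(G-S)/M(G)$ are the \textit{monomer correlations}
of the dimer model, introduced by Fisher and Stephenson \cite{FS}.
Their asymptotics in the plane, for a fixed number of distant monomers,
were obtained by Dub\'edat \cite{D}.
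The closest earlier inequalities that we know of concern two monomers
on periodic lattices.
Kenyon, Randall and Sinclair \cite{KRS} bound these correlations
by using translations, and Taggi \cite{T} estimates them
by reflection positivity.
Theorem \ref{theo:main} needs no symmetry
and allows any number of monomers, in any position.

Our argument compares two determinants.
The number $M(G-S)^2$ is in general not a minor of the usual Kasteleyn matrix
of $G$, because deleting an interior vertex changes the required signs.
The point is that the signs can be corrected without disturbing
one of the two checkerboard classes of faces.
The corrected matrix is then still $\sqrt 2$ times
the sum of an orthogonal matrix and a contraction,
and this suffices to bound its minors.

Section \ref{sect:signs} constructs the signs.
Section \ref{sect:ineq} contains the determinant inequality
and the proofs of the results above.
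Section \ref{sect:other} extends them to a class of plane graphs
which includes pieces of the hexagonal and square-octagon lattices
(Theorem \ref{theo:cubic}).

\section{Signs}
\label{sect:signs}

All graphs are finite and simple, and plane graphs are drawn
with polygonal edges.
An orientation of a graph $H$ defines a skew-symmetric matrix $K$,
indexed by the vertices:
$K_{uv} = 1 = -K_{vu}$ if there is an edge directed from $u$ to $v$,
and $K_{uv} = 0$ if $u$ and $v$ are not adjacent.
We call $K$ the \textit{matrix} of the oriented graph.
A cycle $v_1 v_2 \ldots v_{2\ell}$ of even length is \textit{oddly oriented} if
\[ K_{v_1v_2} K_{v_2v_3} \cdots K_{v_{2\ell}v_1} = -1, \]
that is, if an odd number of its edges point in each of the two directions.

We use three classical facts from the work of Kasteleyn \cite{K};
see also \cite[Section 8.3]{LP}.
The determinant of the empty matrix is $1$.

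\begin{itemize}
\item[(K1)] For every orientation of $H$ we have $0 \le \det K \le M(H)^2$.
\item[(K2)] Suppose that every cycle $C$ of even length
for which $H - V(C)$ has a perfect matching is oddly oriented.
Then $\det K = M(H)^2$.
\item[(K3)] Every plane graph has an orientation such that, for each cycle $C$,
the number of edges of $C$ directed clockwise and
the number of vertices strictly inside $C$ have opposite parities.
\end{itemize}

Fact (K1) holds because $\det K$ is the square of the Pfaffian,
which has one term $\pm 1$ for each perfect matching.
Fact (K3) is usually stated for connected graphs.
The general case follows by adding edges to make the plane graph connected,
orienting, and discarding the added edges.

A \textit{cell} of a plane graph is a face
which is the interior of a cycle of even length.
The next result uses the familiar device of changing signs along paths
which start next to the monomers, as in \cite{FS} and \cite{D}.
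What matters here is the freedom to choose the faces where these paths start.

\begin{prop}
\label{prop:signs}
Let $G$ be a plane graph in which some cells are marked,
and let $S$ be a set of vertices,
each of which lies on the boundary of an unmarked face
(possibly the unbounded one).
Then $G$ has an orientation, with matrix $K$, such that:
\begin{itemize}
\item[(i)] the boundary of every marked cell is oddly oriented;
\item[(ii)] the matrix obtained from $K$ by deleting
the rows and columns in $S$ has determinant $M(G-S)^2$.
\end{itemize}
\end{prop}

\begin{proof}
Start with an orientation as in (K3).
For each $s \in S$, choose a point $p_s$ in an unmarked face
whose boundary contains $s$.
Join $p_s$ to infinity by a polygonal curve which avoids the vertices
and crosses the edges transversally, finitely many times.
Reverse each edge once for every time that one of these curves crosses it.

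The curve starting at $p_s$ crosses a cycle $C$ an odd number of times
if and only if $p_s$ is inside $C$.
In the new orientation, the number of clockwise edges of $C$
is therefore congruent modulo $2$ to
\begin{equation}
\label{eq:parity}
1 + \#\{\text{vertices strictly inside } C\}
+ \#\{ s \in S : p_s \text{ is inside } C \}.
\end{equation}
If $C$ bounds a marked cell then both sets in (\ref{eq:parity}) are empty.
This proves (i).

Now let $C$ be a cycle of even length in $G - S$.
For $s \in S$, the face containing $p_s$ is connected and disjoint from $C$,
and its closure contains $s$, which is not on $C$.
Hence $s$ and $p_s$ are on the same side of $C$.
Each vertex of $S$ inside $C$ is thus counted twice in (\ref{eq:parity}),
and that expression is congruent to
\[ 1 + \#\{\text{vertices of } G - S \text{ strictly inside } C\}. \]
If $G - S - V(C)$ has a perfect matching then, by planarity,
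the vertices in this last set are matched among themselves.
Their number is even, so $C$ is oddly oriented.
Item (ii) follows from (K2), applied to $G - S$.
\end{proof}

The use of item (i) is that it determines the singular values
of the matrix of a marked cycle.
All norms below are Euclidean.

\begin{lemma}
\label{lemma:cycles}
Let $K$ be the matrix of an oddly oriented cycle.
If the cycle has length $4$ then $\|Kx\| = \sqrt{2}\,\|x\|$ for all $x$.
If it has length $6$ then $\|Kx\| \ge \|x\|$ for all $x$.
\end{lemma}

\begin{proof}
Index the vertices along the cycle by the integers modulo $2\ell$.
Let $U_{i,i+1} = K_{i,i+1}$, and let all other entries of $U$ be zero.
Then $U$ is orthogonal, $K = U - U^{-1}$ and,
since the cycle is oddly oriented, $U^{2\ell} = -I$.
Thus $K$ is normal and its eigenvalues have the form $2\sqrt{-1}\,\sin\theta$,
where $\theta$ is an odd multiple of $\pi/(2\ell)$.
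Their absolute values equal $\sqrt 2$ when $\ell = 2$,
and equal $1$ or $2$ when $\ell = 3$.
\end{proof}

\section{The inequality}
\label{sect:ineq}

We begin with a statement about matrices.
Let $V$ be a finite set, let $S \subseteq V$ and let $R = V \setminus S$.
For a matrix $A$ indexed by $V$, write $A_{RR}$, $A_{RS}$, $A_{SR}$, $A_{SS}$
for its four submatrices with the indicated rows and columns.
Let $\Pi$ be the diagonal matrix with entries $1$ on $R$ and $0$ on $S$.
Thus $\Pi A \Pi$ is obtained from $A$
by replacing the rows and columns in $S$ by zeroes.

\begin{lemma}
\label{lemma:det}
Let $P$ and $Q$ be real matrices indexed by $V$,
and let $D$ be a diagonal matrix with positive diagonal entries $d_v$.
Assume that
\[ \|Qx\| \le \|Dx\| \le \|Px\| \qquad \text{for all } x \in \RR^V. \]
Then
\[ \bigl|\det (P+Q)_{RR}\bigr| \;\le\;
\Bigl( \prod_{s \in S} d_s^{-1} \Bigr)\, \bigl|\det (P + \Pi Q \Pi)\bigr|. \]
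\end{lemma}

The norm estimate in the proof is a form of a classical principle:
eliminating the internal variables of a contractive linear network
leaves a contraction (compare \cite{R}).

\begin{proof}
Fix $0 \le t < 1$ and set $A = P + t\,\Pi Q \Pi$. For every $x$,
\begin{equation}
\label{eq:Q}
\|\Pi Q \Pi x\| \le \|Q \Pi x\| \le \|D \Pi x\| \le \|Dx\|.
\end{equation}
Hence $\|Ax\| \ge (1-t)\|Dx\|$, and $A$ has an inverse $B$.

Let $y \in \RR^V$ be supported in $S$ and put $x = By$, so that
\[ Px = y - t\,\Pi Q \Pi x. \]
The two terms on the right are orthogonal,
since the first is supported in $S$ and the second in $R$.
By (\ref{eq:Q}),
\[ \sum_{v \in V} d_v^2 x_v^2 \;\le\; \|Px\|^2
\;=\; \|y\|^2 + t^2 \|\Pi Q \Pi x\|^2
\;\le\; \|y\|^2 + \sum_{v \in R} d_v^2 x_v^2. \]
The terms indexed by $R$ cancel, leaving
$\sum_{s \in S} d_s^2 x_s^2 \le \|y\|^2$.
In other words, $D_{SS} B_{SS}$ has operator norm at most $1$. Consequently
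\[ |\det B_{SS}| \le \prod_{s \in S} d_s^{-1}. \]

From $AB = I$ we have
\[
\begin{pmatrix} A_{RR} & A_{RS} \\ A_{SR} & A_{SS} \end{pmatrix}
\begin{pmatrix} I & B_{RS} \\ 0 & B_{SS} \end{pmatrix}
=
\begin{pmatrix} A_{RR} & 0 \\ A_{SR} & I \end{pmatrix},
\]
which gives Jacobi's identity $\det A_{RR} = \det A \, \det B_{SS}$.
Since $A_{RR} = (P + tQ)_{RR}$, we conclude that
\[ \bigl|\det (P+tQ)_{RR}\bigr| \;\le\;
\Bigl( \prod_{s \in S} d_s^{-1} \Bigr)\,
\bigl|\det (P + t\,\Pi Q \Pi)\bigr|. \]
Both sides are continuous in $t$, and we let $t$ tend to $1$.
\end{proof}

We apply this lemma to the inner and outer edges of an even region.
Splitting a lattice operator into two orthogonal layers,
arranged as on a checkerboard,
is familiar from network models in physics (see \cite{HC}).

\begin{lemma}
\label{lemma:split}
Let $G$ be an even region with vertex set $V$,
let $S \subseteq V$ and let $R = V \setminus S$.
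There is an orientation of $G$ with the following properties.
Write its matrix as $P + Q$, where $P$ contains the entries of the inner edges
and $Q$ those of the outer edges. Then
\[ \det (P+Q)_{RR} = M(G-S)^2 \]
and
\[ \|Qx\| \le \sqrt{2}\,\|x\| = \|Px\| \qquad \text{for all } x \in \RR^V. \]
\end{lemma}

\begin{proof}
Call the unit square with lower left corner $(a,b) \in \ZZ^2$
\textit{dark} if $a + b$ is even, and \textit{light} otherwise.
The interior of a dark square with all four corners in $V$ is a cell of $G$.
Mark these cells and no others.
Every vertex is a corner of a light square,
and the interior of that square is contained in an unmarked face of $G$.
We may therefore orient $G$ as in Proposition \ref{prop:signs},
whose item (ii) gives the formula for the determinant.

The blocks are the vertex sets of the dark squares with $a$ and $b$ both odd.
Since $V$ is a union of blocks, $P$ is a direct sum
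of matrices of marked $4$-cycles.
These are oddly oriented, so $\|Px\| = \sqrt 2\,\|x\|$
by Lemma \ref{lemma:cycles}.

The remaining dark squares have vertex sets
$\{2i,2i+1\} \times \{2j,2j+1\}$.
These sets also partition $\ZZ^2$,
and an edge is outer precisely when both of its ends lie in one of them.
Hence $Q$ is a direct sum of matrices,
one for each such set which meets $V$.
If all four vertices are in $V$, the summand is the matrix of a marked
$4$-cycle, and has norm $\sqrt 2$.
If exactly three are in $V$, it is the matrix of a path with two edges.
This skew-symmetric matrix has eigenvalues $0$ and $\pm\sqrt{-2}$,
so its norm is again $\sqrt 2$.
In the remaining cases there is at most one edge, and the norm is at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Take $P$ and $Q$ from Lemma \ref{lemma:split}.
Passing from $Q$ to $\Pi Q \Pi$ erases exactly the entries
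of the outer edges which meet $S$.
Thus $P + \Pi Q \Pi$ is the matrix of an orientation of $G_S$.
By Lemma \ref{lemma:det} with $D = \sqrt{2}\, I$, and then by (K1),
\[ M(G-S)^2 = \det (P+Q)_{RR}
\le 2^{-|S|/2}\, \bigl|\det(P + \Pi Q \Pi)\bigr|
\le 2^{-|S|/2}\, M(G_S)^2. \]
This is the first inequality of the theorem.
The second holds because every perfect matching of $G_S$
is a perfect matching of $G$.
\end{proof}

Observe that the chosen orientation need not count the matchings of $G$
or of $G_S$ correctly.
Exact counting is needed only for $G - S$;
any cancellation in the other determinant works in our favor.

\begin{proof}[Proof of Corollary \ref{coro:propp}]
We have $M(G) > 0$, since each block can be matched separately.
Let $S$ be the set of vertices of $G$ which are not in $H$,
so that $M(H) \le M(G-S)$.
If $|S|$ is odd then $M(H) = 0$.
If $|S| \ge 2$ then $M(H) \le M(G)/\sqrt 2$ by Theorem \ref{theo:main}.

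If $S$ is empty then $H$ omits some edge $e$,
and it suffices to find a perfect matching of $G$ which contains $e$.
If $e$ is inner, use $e$ and the opposite edge of its block.
If $e$ is outer, it joins two blocks which form a $2 \times 4$
or $4 \times 2$ rectangle.
Use the two edges between these blocks, one of which is $e$,
and the two short sides of the rectangle.
In both cases, match each remaining block separately.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:monomers}]
The graph $G$ is bipartite, with $N$ vertices in each class.
The set $S$ of uncovered vertices must contain $k$ vertices from each class.
There are $\binom{N}{k}^2$ such sets, and each accounts for
$M(G-S) \le 2^{-k/2} M(G)$ matchings.
\end{proof}

A small departure from evenness can already destroy the conclusion.
Add the vertices $(0,1)$ and $(3,1)$ to the block $\{1,2\} \times \{1,2\}$.
The resulting region has one perfect matching, while the block has two.

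\section{Other lattices}
\label{sect:other}

A \textit{cell cover} of a plane graph is a set of cells,
each bounded by a cycle of length $4$ or $6$,
such that every vertex lies on exactly one of these cycles.
Given a cell cover, call an edge \textit{inner} if it belongs to one
of the cycles and \textit{outer} otherwise, and define $G_S$ as before.
In the square-octagon lattice, the subgraph induced by any finite set
of square faces has a cell cover.
In the hexagonal lattice, examples are given by the fully benzenoid graphs
of chemistry, whose vertices are partitioned into hexagonal faces.

\begin{theo}
\label{theo:cubic}
Let $G$ be a plane graph of maximum degree at most $3$, with a cell cover.
Let $S$ be any set of vertices, and let $q$ be the number of vertices of $S$
which lie on the $4$-cycles of the cover. Then
\[ M(G-S) \;\le\; 2^{-q/4}\, M(G_S) \;\le\; 2^{-q/4}\, M(G). \]
In particular, no subgraph of $G$ has more perfect matchings than $G$.
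\end{theo}

\begin{proof}
Mark the cells of the cover.
Every vertex lies on a cycle, hence on the boundary of at least two faces,
and exactly one of these faces is marked.
Orient $G$ as in Proposition \ref{prop:signs}
and write its matrix as $P + Q$, according to inner and outer edges.
Let $D$ be the diagonal matrix with $d_v = \sqrt 2$
if $v$ lies on a $4$-cycle of the cover, and $d_v = 1$ otherwise.

The matrix $P$ is a direct sum of matrices of oddly oriented cycles
of lengths $4$ and $6$, so $\|Px\| \ge \|Dx\|$ by Lemma \ref{lemma:cycles}.
Each vertex meets two inner edges and therefore at most one outer edge.
The outer edges are thus disjoint, and $\|Qx\| \le \|x\| \le \|Dx\|$.
With $R$ and $\Pi$ as in Section \ref{sect:ineq},
Proposition \ref{prop:signs}, Lemma \ref{lemma:det} and (K1) give
\[ M(G-S)^2 = \det (P+Q)_{RR}
\le 2^{-q/2}\, \bigl|\det(P + \Pi Q \Pi)\bigr|
\le 2^{-q/2}\, M(G_S)^2. \]
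Finally, $M(G_S) \le M(G)$, and a subgraph of $G$ with vertex set $R$
has at most $M(G-S)$ perfect matchings.
\end{proof}

\end{document}
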